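\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bL}{\bm{L}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\hX}{\widehat{\bm{X}}}
\newcommand{\T}{\intercal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
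\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A single-scale cavity argument for symmetric matrix factorization of any sublinear rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbier, Ko, and Rahman proved that the spiked Wigner model of size $N$ and rank $M=\mathrm{o}(\sqrt{\ln N})$, with i.i.d.\ centered bounded signal entries, has the limiting free entropy of the rank-one model, subject to two regularity hypotheses on the prior. We give a short, self-contained proof of their theorem. Its only tools are the chain rule, the data processing inequality, and the I-MMSE relation. Neither regularity hypothesis is needed, and the same argument covers the whole conjectured range $M=\mathrm{o}(N)$.
\end{abstract}

\section{Introduction}\label{s1}

A basic question in high-dimensional inference is how much a noisy copy of a low-rank matrix reveals about that matrix. Its standard testing ground is the \textit{spiked Wigner model}
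\begin{equation}\label{model}
\bY=\sqrt{\frac{\lambda}{N}}\,\bX\bX^\T+\bZ .
\end{equation}
Here the signal $\bX\in\R^{N\times M}$ has i.i.d.\ entries of law $\pP_X$, and $\lambda\ge0$ is the signal-to-noise ratio (SNR). The noise $\bZ$ is symmetric and independent of $\bX$, with independent entries $\bZ_{ii}\sim\mathcal N(0,2)$ and $\bZ_{ij}\sim\mathcal N(0,1)$ for $i<j$. Both the mutual information and the minimum mean-square error (MMSE) can be read from the \textit{free entropy}
\begin{align}
F_N(\lambda)&:=\frac1{NM}\,\E\ln\int e^{H_N(\bX')}\,\de\pP_X^{\otimes NM}(\bX'),\label{FN}\\
H_N(\bX')&:=\frac12\Tr\Big(\sqrt{\frac\lambda N}\bZ\bX'\bX'^\T+\frac\lambda N\bX\bX^\T\bX'\bX'^\T-\frac{\lambda}{2N}(\bX'\bX'^\T)^2\Big).\nonumber
\end{align}

For $M=1$, the limit of $F_N$ is given by a scalar variational formula. It has been proved by spatial coupling \cite{BDMKLZ}, the cavity method \cite{LM}, and adaptive interpolation \cite{BM}, and there is a short proof through the Franz--Parisi potential and concentration of measure \cite{EK}. For larger rank one obtains a variational problem over $M\times M$ matrices; see \cite{LM} for fixed $M$ and \cite{Reeves} for $M=\mathrm{o}(N^{1/20})$. Pourkamali, Barbier, and Macris \cite{PBM} predicted that the scalar formula remains correct for all $M=\mathrm{o}(N)$; related results for rotationally invariant priors are in \cite{HK}. Barbier, Ko, and Rahman \cite{BKR} proved the prediction for $M=\mathrm{o}(\sqrt{\ln N})$ under two regularity hypotheses. They reduce the matrix problem to the scalar one at low and at high SNR and join the two regimes by analytic continuation, a strategy since extended to tensors of fixed rank \cite{MR}. They then combine concentration of the overlap matrix with a cavity method in which both $N$ and $M$ are incremented.

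We prove the theorem of \cite{BKR} by replacing these steps with two elementary inequalities. The first bounds the free entropy of a vector Gaussian channel by a sum over the eigenvalues of its SNR matrix, which gives the rank-one reduction at every SNR at once. The second replaces the signal in the cavity field by its posterior mean, with an error that telescopes in the strength of a side channel. Both hold at finite size. We can therefore keep $M$ fixed and add only rows, and we need no concentration theorem and no prior knowledge of the rank-one case.

The frame of the argument is borrowed. The lower bound is Guerra's interpolation \cite{Guerra}, as adapted to inference in \cite{KM,KXZ}. The upper bound follows the Aizenman--Sims--Starr scheme \cite{ASS}, as in \cite{LM,BKR}, and the side channel is the one used in \cite{BKR}. Telescoping over the amount of side information is the idea behind the pinning lemma \cite{Montanari}; see \cite{EM} for a Gaussian version. Treating the free entropy as a relative entropy is also standard, see, e.g., \cite{Reeves}. To our knowledge, the two inequalities (Theorem~\ref{thm:eig} and Lemma~\ref{lem:mean}) are new, although the first is a relative of the Zamir--Feder inequality \cite{ZF} and its proof is in the spirit of the MMSE proof of the entropy power inequality \cite{VG}.

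\section{Setting and main results}\label{s2}

\subsection{The rank-one formula at sublinear rank}

Let $\rho:=\E x^2$ for $x\sim\pP_X$, and let $z\sim\mathcal N(0,1)$ be independent of $x$. Define
\begin{gather*}
\psi(s):=\E\ln\int e^{\sqrt s\,zx'+sxx'-\frac s2x'^2}\,\de\pP_X(x'),\\
F_1^{\mathrm{RS}}(q,\lambda):=\psi(\lambda q)-\frac{\lambda q^2}4,\qquad
\phi(\lambda):=\sup_{q\in[0,\rho]}F_1^{\mathrm{RS}}(q,\lambda).
\end{gather*}
Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix.

\begin{theorem}[Rank-one formula for every sublinear rank]\label{thm:main}
Suppose that
\begin{enumerate}[label=\upshape(H\arabic*),ref=(H\arabic*)]
\item\label{H1} the rank satisfies $1\le M=M_N=\mathrm{o}(N)$;
\item\label{H2} the entries of $\bX$ are i.i.d.\ with law $\pP_X$;
\item\label{H3} $\pP_X$ is centered and supported in $[-D,D]$ for some $0<D<\infty$.
\end{enumerate}
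Then, for every $\lambda\ge0$,
\begin{equation}\label{main}
\lim_{N\to\infty}F_N(\lambda)=\phi(\lambda).
\end{equation}
If $\phi$ is differentiable at $\lambda>0$, then $F_1^{\mathrm{RS}}(\,\cdot\,,\lambda)$ has a unique maximizer $q^*(\lambda)$ in $[0,\rho]$, and
\begin{equation}\label{mmse}
\lim_{N\to\infty}\frac1{N^2M}\E\big\|\bX\bX^\T-\E[\bX\bX^\T\mid\bY]\big\|^2=\rho^2-q^*(\lambda)^2 .
\end{equation}
This also holds at $\lambda=0$, where the potential is constant, with the convention $q^*(0)=0$.
\end{theorem}

This statement contains \cite[Theorem~2.1]{BKR}. The hypotheses compare as follows.
\begin{enumerate}
\item That theorem requires $M=\mathrm{o}(\sqrt{\ln N})$ and $M_{N+1}-M_N\le1$. The range \ref{H1} is conjectured there.
\item It assumes that $\phi$ and its higher-rank analogs are real analytic away from one point $\lambda_c$. In that case \eqref{mmse} applies to every $\lambda\ne\lambda_c$, as asserted there. In general $\phi$ is convex, being a limit of convex functions, so at most countably many $\lambda$ are excluded.
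\item It also assumes a monotonicity property of the scalar MMSE at high SNR, which plays no role here.
\end{enumerate}
From now on \ref{H2} and \ref{H3} are in force. The letter $C$ denotes a finite constant that depends only on $\lambda$ and $D$ and may change between occurrences.

\subsection{An eigenvalue bound for the vector Gaussian channel}

Let $\bxi$ be a bounded random vector and let $U$ be any random vector, thought of as side information. An \textit{observation} of $\bxi$ is $\bxi+\bz$, where $\bz$ is a fresh standard Gaussian vector, in particular independent of $(\bxi,U)$. We measure how far it is from pure noise by the relative entropy
\begin{equation*}
\Phi(\bxi\mid U):=\E\,\mathrm{KL}\big(\pP_{\bxi+\bz\mid U}\,\big\|\,\pP_{\bz}\big),
\end{equation*}
and write $\Phi(\bxi)$ when $U$ is absent. Matrices and tuples are treated as vectors. Writing out the density of $\bxi+\bz$ gives
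\begin{equation}\label{Phiexplicit}
\Phi(\bxi)=\E\ln\int e^{\langle\bxi',\,\bxi+\bz\rangle-\frac12\|\bxi'\|^2}\,\de\pP_{\bxi}(\bxi').
\end{equation}
In particular,
\begin{equation}\label{identify}
\psi(s)=\Phi(\sqrt s\,x),\qquad NMF_N(\lambda)=\Phi\Big(\sqrt{\tfrac{\lambda}{2N}}\,\bX\bX^\T\Big).
\end{equation}
For the second identity, $\bz$ is an $N\times N$ matrix and we take $\bZ=(\bz+\bz^\T)/\sqrt2$. The symmetric part of the observation is then $\bY/\sqrt2$, and its antisymmetric part is independent noise.

\begin{theorem}[Eigenvalue bound]\label{thm:eig}
Let $\bx\sim\pP_X^{\otimes M}$, let $\bA\in\R^{n\times M}$ be deterministic, and let $s_1,\ldots,s_M$ be the eigenvalues of $\bA^\T\bA$. Then, for every $\mu>0$,
\begin{equation}\label{eig}
\Phi(\bA\bx)\le\sum_{j=1}^M\psi(s_j)\le M\phi(\mu)+\frac{\|\bA^\T\bA\|^2}{4\mu}.
\end{equation}
\end{theorem}

\begin{remark}[Rank-one reduction]
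The rank-$M$ potential of \cite{BKR} is $\frac1M\Phi(\sqrt{\lambda\bQ}\,\bx)-\frac\lambda{4M}\Tr\bQ^2$, for $\bQ$ positive semidefinite. It is at most $\phi(\lambda)$ by \eqref{eig}, and it equals $F_1^{\mathrm{RS}}(q,\lambda)$ at $\bQ=qI_M$. Its supremum is thus $\phi(\lambda)$, which is \cite[Theorem~2.6]{BKR} without the regularity hypotheses.
\end{remark}

\subsection{Finite-size bounds on the free entropy}

Theorem~\ref{thm:main} is deduced in \S\ref{s5.3} from two bounds that involve no limit.

\begin{proposition}[Lower bound]\label{prop:lower}
For all $N,M\ge1$ and $\lambda\ge0$, we have $F_N(\lambda)\ge\phi(\lambda)$.
\end{proposition}

\begin{proposition}[Upper bound]\label{prop:upper}
For all $N\ge M\ge1$ and $\lambda\ge0$,
\begin{equation*}
F_N(\lambda)\le\phi(\lambda)+C\Big(\frac MN\ln\frac{eN}M\Big)^{1/4}.
\end{equation*}
\end{proposition}

Theorem~\ref{thm:eig} and these two propositions are proved in Sections~\ref{s3}, \ref{s4}, and~\ref{s5}, respectively.

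\section{Comparing the vector channel with scalar channels}\label{s3}

\subsection{Three rules for Gaussian channels}

The following standard facts are all that we take from information theory. Appendix~\ref{appA} derives them from their usual formulations.

\begin{lemma}[Rules for $\Phi$]\label{lem:rules}
Let $\bxi,\bet,\bxi_1,\ldots,\bxi_k$ be bounded random vectors.
\begin{enumerate}[label=\upshape(\alph*)]
\item \textup{Chain rule.} $\Phi(\bxi,\bet\mid U)=\Phi(\bxi\mid U)+\Phi(\bet\mid U,\bxi+\bz)$.
\item \textup{Data processing.} $\Phi(\bL\bxi\mid U)\le\Phi(\bxi\mid U)$ for every deterministic linear map $\bL$ of operator norm at most one.
\item \textup{I-MMSE.} The function $s\mapsto\Phi(\sqrt{s_1}\bxi_1,\ldots,\sqrt{s_k}\bxi_k\mid U)$ vanishes at $0$ and is continuously differentiable on $[0,\infty)^k$. Its $j$th partial derivative is
\begin{equation*}
\tfrac12\E\big\|\E[\bxi_j\mid U,\by_s]\big\|^2,
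\end{equation*}
where $\by_s$ is an observation of $(\sqrt{s_1}\bxi_1,\ldots,\sqrt{s_k}\bxi_k)$. This derivative is non-decreasing in each of $s_1,\ldots,s_k$.
\end{enumerate}
\end{lemma}

The monotonicity in (c) reflects the fact that \textit{SNRs add}: observing $\sqrt s\,\bxi$ and $\sqrt{s'}\bxi$ with independent noises is equivalent to observing $\sqrt{s+s'}\,\bxi$. Integrating (c) over $[0,1]$ with $k=1$, and then applying Jensen's inequality, gives
\begin{equation}\label{endpoint}
\Phi(\bxi\mid U)\le\tfrac12\E\big\|\E[\bxi\mid U,\bxi+\bz]\big\|^2\le\tfrac12\E\|\bxi\|^2 .
\end{equation}

Rule (c) also shows that $0\le\psi'\le\rho/2$. Hence $F_1^{\mathrm{RS}}(q,\mu)$ is non-increasing in $q$ on $[\rho,\infty)$, so it is at most $\phi(\mu)$ for all $q\ge0$. With $s=\mu q$, this reads
\begin{equation}\label{parabola}
\psi(s)\le\phi(\mu)+\frac{s^2}{4\mu},\qquad s\ge0,\ \mu>0 .
\end{equation}
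Moreover $\partial_\lambda F_1^{\mathrm{RS}}\le q\rho/2-q^2/4\le\rho^2/4$, so
\begin{equation}\label{lipschitz}
\phi(\mu)\le\phi(\lambda)+\frac{\rho^2}4(\mu-\lambda),\qquad\mu\ge\lambda .
\end{equation}

\subsection{Rank-one reduction at every SNR}

We raise the SNR in all eigendirections together, and stop each direction when it reaches its eigenvalue. At every moment the channel is then noisier than an isotropic one.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:eig}}]
Let $\bu_1,\ldots,\bu_M$ be orthonormal eigenvectors of $\bA^\T\bA$ with eigenvalues $s_1,\ldots,s_M$, and set
\begin{equation*}
\Psi(\sigma_1,\ldots,\sigma_M):=\Phi\big(\sqrt{\sigma_1}\,\bu_1^\T\bx,\ldots,\sqrt{\sigma_M}\,\bu_M^\T\bx\big).
\end{equation*}
We have $\bA\bx=\sum_j(\bu_j^\T\bx)\bA\bu_j$, where the vectors $\bA\bu_j$ are orthogonal with norms $\sqrt{s_j}$. Data processing therefore gives $\Phi(\bA\bx)\le\Psi(s_1,\ldots,s_M)$.

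When every $\sigma_j$ equals $\tau$, the observation is a rotation of $\sqrt\tau\,\bx+\bz$. The posterior mean $\widehat{\bx}:=\E[\bx\mid\sqrt\tau\,\bx+\bz]$ has i.i.d.\ centered entries, of variance $2\psi'(\tau)$ by the I-MMSE rule. Hence
\begin{equation*}
\partial_j\Psi(\tau,\ldots,\tau)=\tfrac12\E(\bu_j^\T\widehat{\bx})^2=\psi'(\tau).
\end{equation*}
Now integrate along the path $\sigma_j(\tau)=\min\{s_j,\tau\}$. As $\partial_j\Psi$ is non-decreasing in each coordinate,
\begin{equation*}
\Psi(s_1,\ldots,s_M)=\sum_{j=1}^M\int_0^{s_j}\partial_j\Psi\big(\sigma_1(\tau),\ldots,\sigma_M(\tau)\big)\,\de\tau\le\sum_{j=1}^M\int_0^{s_j}\psi'(\tau)\,\de\tau .
\end{equation*}
This is the first inequality in \eqref{eig}. The second follows by summing \eqref{parabola} over the eigenvalues.
\end{proof}

\section{Standard ingredients: Side information and interpolation}\label{s4}

\subsection{The model with a side channel}

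The rank $M$ is now fixed. Let $\bX_n\in\R^{n\times M}$ have i.i.d.\ entries of law $\pP_X$, and define
\begin{equation*}
G_n(t,\eps):=\Phi\big(\sqrt{t/2}\,\bX_n\bX_n^\T,\ \sqrt\eps\,\bX_n\big),\qquad t,\eps\ge0 .
\end{equation*}
By \eqref{identify} and the additivity of relative entropy over independent coordinates,
\begin{equation}\label{boundary}
G_N(\lambda/N,0)=NMF_N(\lambda),\qquad G_N(0,\eps)=NM\psi(\eps).
\end{equation}
Let $U$ be an observation of the pair that defines $G_n(t,\eps)$, and let $\hX:=\E[\bX_n\mid U]$. By the I-MMSE rule, $G_n$ is non-decreasing and convex in each variable separately, and
\begin{align}
\partial_\eps G_n&=\tfrac12\E\|\hX\|^2\in[0,\,nM\rho/2],\label{deps}\\
\partial_tG_n&=\tfrac14\E\big\|\E[\bX_n\bX_n^\T\mid U]\big\|^2\ge\tfrac14\E\|\hX\hX^\T\|^2=\tfrac14\E\|\hX^\T\hX\|^2.\label{dt}
\end{align}
The inequality holds because $\E[\bX_n\bX_n^\T\mid U]$ is the sum of $\hX\hX^\T$ and the matrix $\E[(\bX_n-\hX)(\bX_n-\hX)^\T\mid U]$. Both are positive semidefinite, so their inner product is non-negative. We also record that, with $\bx\sim\pP_X^{\otimes M}$,
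\begin{equation}\label{moment}
\E\|\bX_n\bX_n^\T\|^2=n(n-1)M\rho^2+n\,\E\|\bx\|^4,\qquad\|\bx\|^2\le MD^2 .
\end{equation}

\subsection{The lower bound by interpolation}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lower}}]
Fix $q\in[0,\rho]$. By \eqref{deps} and \eqref{dt}, for $\tau\in[0,1]$,
\begin{align*}
\frac{\de}{\de\tau}G_N\Big(\frac{\tau\lambda}N,(1-\tau)\lambda q\Big)
&\ge\frac\lambda{4N}\E\|\hX^\T\hX\|^2-\frac{\lambda q}2\E\Tr\hX^\T\hX\\
&=\frac\lambda{4N}\E\|\hX^\T\hX-NqI_M\|^2-NM\frac{\lambda q^2}4 .
\end{align*}
Drop the square, integrate over $\tau$, and use \eqref{boundary} to obtain $F_N(\lambda)\ge F_1^{\mathrm{RS}}(q,\lambda)$.
\end{proof}

\section{The upper bound: A cavity method with one scale}\label{s5}

\subsection{Replacing the signal by its posterior mean}

A new row $\bx$ interacts with the existing rows $\bX$ through the cavity field $\bX\bx$. Theorem~\ref{thm:eig} would apply to this field if $\bX$ were known. The next lemma lets us use the posterior mean of $\bX$ instead. The price is the amount by which one further weak observation moves that mean.

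\begin{lemma}[Posterior mean in the cavity field]\label{lem:mean}
Let $\bX$ be a bounded random $n\times M$ matrix, let $U$ be a random vector, and let $\bx\sim\pP_X^{\otimes M}$ be independent of $(\bX,U)$. Given $t>0$ and $a\in(0,1)$, put $\delta:=tMD^2/a$ and let $\bW=\sqrt\delta\,\bX+\widetilde{\bZ}$, where $\widetilde{\bZ}$ is standard Gaussian and independent of $(\bX,U,\bx)$. Write $\hX:=\E[\bX\mid U]$ and $\hX_+:=\E[\bX\mid U,\bW]$. Then
\begin{equation*}
\Phi\big(\sqrt t\,\bX\bx\mid U\big)\le\Phi\Big(\sqrt{\tfrac t{1-a}}\,\hX\bx\Bigm|U\Big)+\frac{t\rho}{2a}\Big(\E\|\hX_+\|^2-\E\|\hX\|^2\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Write $\sqrt t\,\bX\bx=\sqrt{1-a}\,\bxi+\sqrt a\,\bet$, where
\begin{equation*}
\bxi:=\sqrt{\tfrac t{1-a}}\,\hX\bx,\qquad\bet:=\sqrt{\tfrac ta}\,(\bX-\hX)\bx .
\end{equation*}
The map $(\bxi,\bet)\mapsto\sqrt{1-a}\,\bxi+\sqrt a\,\bet$ has operator norm one. Data processing, the chain rule, and \eqref{endpoint} thus give
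\begin{equation}\label{split}
\Phi\big(\sqrt t\,\bX\bx\mid U\big)\le\Phi(\bxi,\bet\mid U)\le\Phi(\bxi\mid U)+\tfrac12\E\big\|\E[\bet\mid U,\bxi+\bz,\bet+\bz']\big\|^2,
\end{equation}
for any standard Gaussian pair $(\bz,\bz')$ independent of $(\bX,U,\bx)$.

We choose this pair so that both observations can be simulated from $(U,\bW,\bx)$. Let $\bz,\bz''$ be standard Gaussian vectors, independent of each other and of everything else. Put $\bv:=\bx/(D\sqrt M)$, so that $\|\bv\|\le1$, and set
\begin{equation*}
\bz':=\widetilde{\bZ}\bv+\sqrt{1-\|\bv\|^2}\,\bz''.
\end{equation*}
Given $(\bX,U,\bx,\bz)$, this vector is standard Gaussian, so the choice is admissible. Since $\sqrt\delta\,\bv=\sqrt{t/a}\,\bx$, we have
\begin{equation*}
\bet+\bz'=(\bW-\sqrt\delta\,\hX)\bv+\sqrt{1-\|\bv\|^2}\,\bz''.
\end{equation*}
Hence $(U,\bxi+\bz,\bet+\bz')$ is a function of $(U,\bW,\bx,\bz,\bz'')$. By Jensen's inequality, the last term of \eqref{split} is at most
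\begin{equation*}
\tfrac12\E\big\|\E[\bet\mid U,\bW,\bx,\bz,\bz'']\big\|^2=\frac t{2a}\E\|(\hX_+-\hX)\bx\|^2=\frac{t\rho}{2a}\E\|\hX_+-\hX\|^2 .
\end{equation*}
Here we used that $(\bx,\bz,\bz'')$ is independent of $(\bX,U,\bW)$ and that $\E\bx\bx^\T=\rho I_M$. Finally, $\hX=\E[\hX_+\mid U]$ implies $\E\|\hX_+-\hX\|^2=\E\|\hX_+\|^2-\E\|\hX\|^2$.
\end{proof}

\subsection{The cost of one row}

Fix $\lambda>0$ and $a\in(0,1/2]$, and average over the strength of the side channel:
\begin{equation*}
\overline G_n:=\frac1a\int_0^aG_n(\lambda/n,\eps)\,\de\eps .
\end{equation*}

\begin{lemma}[Row increment]\label{lem:row}
For all $n,M\ge1$,
\begin{equation*}
\overline G_{n+1}-\overline G_n\le M\phi(\lambda)+CMa+\frac{CM^2}{a^3(n+1)} .
\end{equation*}
\end{lemma}

\begin{proof}
Put $t:=\lambda/(n+1)$ and let $\eps\in[0,a]$. Form $\bX_{n+1}$ by appending an independent row $\bx^\T$ to $\bX:=\bX_n$. Let $U$ and $\hX$ be the observation and the posterior mean associated with $G_n(t,\eps)$.

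\textit{Step 1: Isolating the cavity field.} The matrix
\begin{equation*}
\bX_{n+1}\bX_{n+1}^\T=\begin{pmatrix}\bX\bX^\T&\bX\bx\\(\bX\bx)^\T&\|\bx\|^2\end{pmatrix}
\end{equation*}
is the image of $(\bX\bX^\T,\sqrt2\,\bX\bx,\|\bx\|^2)$ under a linear isometry. Apply data processing, then the chain rule twice, and bound the last two components by \eqref{endpoint}:
\begin{align}
G_{n+1}(t,\eps)&\le\Phi\big(\sqrt{t/2}\,\bX\bX^\T,\ \sqrt\eps\,\bX,\ \sqrt t\,\bX\bx,\ \sqrt{t/2}\,\|\bx\|^2,\ \sqrt\eps\,\bx\big)\nonumber\\
&\le G_n(t,\eps)+\Phi\big(\sqrt t\,\bX\bx\mid U\big)+\frac{tM^2D^4}4+\frac{aM\rho}2 .\label{step1}
\end{align}

\textit{Step 2: Bounding the cavity field.} Conditionally on $U$, apply Theorem~\ref{thm:eig} with $\bA=\sqrt{t/(1-a)}\,\hX$ and $\mu=\lambda/(1-a)^2\le\lambda+6\lambda a$. Together with \eqref{lipschitz} and \eqref{dt}, this gives
\begin{align*}
\Phi\Big(\sqrt{\tfrac t{1-a}}\,\hX\bx\Bigm|U\Big)&\le M\phi(\mu)+\frac{t^2}{4\lambda}\E\|\hX^\T\hX\|^2\\
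&\le M\phi(\lambda)+CMa+\frac{t^2}\lambda\partial_tG_n(t,\eps).
\end{align*}
Let $h(\eps):=\partial_\eps G_n(t,\eps)$ and $\delta:=tMD^2/a$. In Lemma~\ref{lem:mean} we have $\E\|\hX\|^2=2h(\eps)$ by \eqref{deps}, and $\E\|\hX_+\|^2=2h(\eps+\delta)$ because SNRs add. Therefore
\begin{equation}\label{step2}
\Phi\big(\sqrt t\,\bX\bx\mid U\big)\le M\phi(\lambda)+CMa+\frac{t^2}\lambda\partial_tG_n(t,\eps)+\frac{t\rho}a\big(h(\eps+\delta)-h(\eps)\big).
\end{equation}

\textit{Step 3: Restoring the SNR.} The function $G_n(\,\cdot\,,\eps)$ is convex and non-decreasing, and $t+t^2/\lambda=\lambda(n+2)/(n+1)^2\le\lambda/n$. Hence
\begin{equation*}
G_n(t,\eps)+\frac{t^2}\lambda\partial_tG_n(t,\eps)\le G_n(\lambda/n,\eps).
\end{equation*}
Combining this with \eqref{step1} and \eqref{step2}, we get
\begin{equation*}
G_{n+1}\Big(\frac\lambda{n+1},\eps\Big)-G_n\Big(\frac\lambda n,\eps\Big)\le M\phi(\lambda)+CMa+\frac{CM^2}{n+1}+\frac{t\rho}a\big(h(\eps+\delta)-h(\eps)\big).
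\end{equation*}
Now average over $\eps\in[0,a]$. The last term telescopes: as $0\le h\le nM\rho/2$, its average is
\begin{equation*}
\frac{t\rho}{a^2}\Big(\int_a^{a+\delta}h(\eps)\,\de\eps-\int_0^\delta h(\eps)\,\de\eps\Big)\le\frac{t\delta nM\rho^2}{2a^2}\le\frac{\lambda^2\rho^2D^2M^2}{2a^3(n+1)} .\qedhere
\end{equation*}
\end{proof}

\subsection{Proofs of Proposition \ref{prop:upper} and Theorem \ref{thm:main}}\label{s5.3}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:upper}}]
Since $F_N(0)=\phi(0)=0$, we may take $\lambda>0$. By \eqref{boundary} and monotonicity in $\eps$, we have $NMF_N(\lambda)\le\overline G_N$. By \eqref{endpoint} and \eqref{moment}, we have $\overline G_M\le CM^2$. Sum Lemma~\ref{lem:row} over $M\le n<N$, using $\phi\ge0$ and $\sum_{n=M}^{N-1}(n+1)^{-1}\le\ln(N/M)$. This gives
\begin{equation*}
F_N(\lambda)\le\phi(\lambda)+Ca+\frac{Cr}{a^3},\qquad r:=\frac MN\ln\frac{eN}M\in(0,1].
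\end{equation*}
Choose $a=r^{1/4}/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Under \ref{H1}, Propositions~\ref{prop:lower} and~\ref{prop:upper} give \eqref{main}.

The MMSE follows by the usual convexity argument \cite{LM}. By \eqref{identify} and the I-MMSE rule, $F_N$ is convex and $4N^2MF_N'(\lambda)=\E\|\E[\bX\bX^\T\mid\bY]\|^2$. With \eqref{moment}, this yields
\begin{equation}\label{mmseN}
\frac1{N^2M}\E\big\|\bX\bX^\T-\E[\bX\bX^\T\mid\bY]\big\|^2=\rho^2-4F_N'(\lambda)+\mathrm{O}(M/N).
\end{equation}
Suppose that $\phi$ is differentiable at $\lambda>0$. The convex functions $F_N$ converge pointwise to $\phi$, so $F_N'(\lambda)\to\phi'(\lambda)$. Let $q^*$ be any maximizer of $F_1^{\mathrm{RS}}(\,\cdot\,,\lambda)$ in $[0,\rho]$. By \eqref{parabola}, the function $\mu\mapsto\phi(\mu)+(\lambda q^*)^2/(4\mu)$ is at least $\psi(\lambda q^*)$, with equality at $\mu=\lambda$. Its derivative vanishes there, so $4\phi'(\lambda)=(q^*)^2$. This shows that $q^*$ is unique, and \eqref{mmse} follows from \eqref{mmseN}.

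At $\lambda=0$ we have $\E[\bX\bX^\T\mid\bY]=M\rho I_N$. Thus $4F_N'(0)=M\rho^2/N\to0$, and \eqref{mmseN} tends to $\rho^2$.
\end{proof}

\appendix
\section{The three rules from their usual formulations}\label{appA}

We verify Lemma~\ref{lem:rules}. Rule (a) is the chain rule for relative entropy \cite{CT}, with a product reference measure.

For (b), consider the Markov kernel $\by\mapsto\bL\by+(I-\bL\bL^\T)^{1/2}\bz'$, with $\bz'$ a fresh standard Gaussian vector. It sends an observation of $\bxi$ to an observation of $\bL\bxi$, and standard Gaussian noise to standard Gaussian noise. Relative entropy does not increase under a Markov kernel \cite{CT}.

For (c), we use the theorem of Guo, Shamai, and Verd\'u \cite{GSV}: if $\E\|\bxi\|^2<\infty$, then for $s\ge0$,
\begin{equation*}
\frac{\de}{\de s}I(\bxi;\sqrt s\,\bxi+\bz)=\tfrac12\E\big\|\bxi-\E[\bxi\mid\sqrt s\,\bxi+\bz]\big\|^2 .
\end{equation*}
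By \eqref{Phiexplicit}, $\Phi(\sqrt s\,\bxi)=\frac s2\E\|\bxi\|^2-I(\bxi;\sqrt s\,\bxi+\bz)$, so the derivative of $\Phi(\sqrt s\,\bxi)$ is $\frac12\E\|\E[\bxi\mid\sqrt s\,\bxi+\bz]\|^2$. To compute the $j$th partial derivative in (c), use (a) to place the $j$th component last. Then apply this formula under the conditional law of $\bxi_j$ given $U$ and the other $k-1$ observations. Boundedness justifies differentiating under the expectation. Continuity in $s$ follows from Bayes' formula and dominated convergence.

Finally, let $\by$ and $\by'$ be observations of $\sqrt s\,\bxi$ and $\sqrt{s'}\bxi$ with independent noises. Their likelihood ratio against pure noise depends on them only through $(\sqrt s\,\by+\sqrt{s'}\by')/\sqrt{s+s'}$, which is an observation of $\sqrt{s+s'}\,\bxi$. This is the sense in which SNRs add. Raising an SNR thus amounts to conditioning on an extra observation, and the monotonicity in (c) follows from Jensen's inequality.

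\end{document}
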